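\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\begin{document}

\title[Ray subalgebras and the central representation]{Ray subalgebras and the central representation of nilpotent Lie algebras}
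\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-zero finite-dimensional nilpotent Lie algebra $L$ in characteristic zero, Cairns and Jessup conjectured that some central element acts non-trivially on $H^*(L)$ by contraction. We prove a localization theorem for this action, and we deduce that every non-zero central element acts non-trivially when $L$ is a root-graded subquotient of the positive part of a Kac--Moody algebra of finite or affine type, or when $L$ has maximal rank and step at most $8$. We do not settle the conjecture in general. We reduce it to the corresponding statement about all central elements for algebras of rank at most one, and we prove it for every $L$ after a central product with a Heisenberg algebra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $k$ be a field of characteristic zero, and let $L$ be a finite-dimensional nilpotent Lie algebra over $k$ with center $Z(L)$. Contraction with $z\in Z(L)$ defines an operator $\iota_z$ of degree $-1$ on $H^*(L)=H^*(L,k)$. These operators make $H^*(L)$ a module over the exterior algebra $\Lambda Z(L)$, called the \emph{central representation}. If it is faithful, then $\dim H^*(L)\geq 2^{\dim Z(L)}$, which is the inequality predicted by Halperin's toral rank conjecture \cite{hal}. However, it is not always faithful \cite{cj2}.

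Cairns and Jessup conjectured that the central representation is at least non-trivial whenever $L\neq0$, that is, $\iota_z\neq0$ for some $z$ \cite{cj1}. They proved this for several classes of algebras, and they showed that it can fail if $L$ is not nilpotent. The conjecture is known for two-step algebras (see \cite{cjn} and the references there). Cairns, Jessup and Nikolayevsky proved it for one-dimensional central extensions of nilpotent algebras having an abelian ideal of codimension one \cite{cjn}.

We work with the subspace
\[
Z_0(L):=\{\,z\in Z(L)\mid \iota_z=0 \text{ on } H^*(L)\,\}.
\]
The conjecture says that $Z_0(L)\neq Z(L)$. We refer to the equality $Z_0(L)=0$ as its \emph{strong form}.

\subsection{Ray subalgebras}
Our results are stated in terms of the following subalgebras. Suppose that $L=\bigoplus_{\gamma\in\Gamma}L_\gamma$ is graded by a free abelian group $\Gamma$ of finite rank. The \emph{ray subalgebra} of $\theta\in\Gamma$ is
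\[
L(\theta):=\bigoplus_{\gamma\in\Gamma\cap\bQ\theta}L_\gamma .
\]
It is often much simpler than $L$. For instance, the strictly upper triangular $n\times n$ matrices form an algebra of step $n-1$, while all ray subalgebras for its root grading have dimension at most one.

When $k$ is algebraically closed, the \emph{rank} of $L$ is the dimension of a maximal torus of $\operatorname{Aut}(L)$, and $L$ is graded by the character group of this torus.

\subsection{Main results}
The first result says that non-triviality of a contraction can be certified on a ray subalgebra.

\begin{thm}[Theorem \ref{loc} and Corollary \ref{reduction}]\label{intro1}
Let $L$ be a $\Gamma$-graded nilpotent Lie algebra, and let $z\in Z(L)$ be homogeneous of degree $\theta$. If $\iota_z\neq0$ on $H^*(L(\theta))$, then $\iota_z\neq0$ on $H^*(L)$.

Consequently, over an algebraically closed field, the strong form of the conjecture holds for all nilpotent Lie algebras if it holds for those of rank at most one.
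\end{thm}

The proof also gives a lower bound for the rank of the operator $\iota_z$, which is attained for nilradicals of Borel subalgebras (Example \ref{kostant}). From Theorem \ref{intro1} we obtain the strong form for the following classes. Their members have arbitrarily large dimension, and in (1) they also have arbitrarily large step and derived length.

\begin{thm}[Theorems \ref{km} and \ref{maxrank}]\label{intro2}
We have $Z_0(L)=0$ in each of the following cases.
\begin{itemize}
\item[$(1)$] $L$ is a finite-dimensional root-graded subquotient of the positive part of a complex Kac--Moody algebra of finite or affine type.
\item[$(2)$] $L$ is such a subquotient for an arbitrary Kac--Moody algebra, and each weight of $Z(L)$ is either a real root or indivisible in the root lattice.
\item[$(3)$] $L$ has maximal rank and step at most $8$.
\item[$(4)$] $L$ has maximal rank and $[L,L]$ has step at most $2$.
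\end{itemize}
\end{thm}

Case (1) contains the nilradicals of all parabolic subalgebras of complex semisimple Lie algebras, together with their root-graded ideals and quotients.

We deduce Theorem \ref{intro1} from a statement about pairs of subalgebras which needs no grading (Theorem \ref{pair}). That statement also applies to algebras with an abelian complex structure, and to central extensions with Euler class of type $(1,1)$. For an arbitrary algebra we have the following stable version of the conjecture.

\begin{thm}[Theorem \ref{stable}]\label{intro3}
Let $L$ be nilpotent of dimension $n$, and let $0\neq z\in Z(L)$. If $m\geq\lfloor (n-1)/2\rfloor$, then $z$ acts non-trivially on the cohomology of the central product of $L$ along $z$ with the Heisenberg algebra of dimension $2m+1$.
\end{thm}

These results fall short of the full conjecture, since the algebras of rank zero and one are not treated in general.

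The use of extremal weights of the cochain complex goes back to Kostant \cite{kos}, and gradings were used to bound the cohomology of nilpotent Lie algebras by Deninger and Singhof \cite{ds}. Theorem \ref{pair} is modeled on hyperbolic localization for torus actions \cite{bra}. What we add is the compatibility of these constructions with the central representation, and its consequences.

\subsection{Plan of the paper}
Section 2 describes the central representation in terms of Jordan blocks and treats two-step algebras. Section 3 introduces transversal pairs of subalgebras. Theorem \ref{intro1} is proved in Section 4, and Theorem \ref{intro2} in Section 5. Section 6 deals with central products.

\section{Central representations}

From now on, a nilpotent Lie algebra is always finite-dimensional. Its \emph{step} is the least $s$ such that all brackets of length $s+1$ vanish.

\subsection{Contractions}
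Let $C(L)=\Lambda L^*$ be the Chevalley--Eilenberg complex, with differential
\begin{equation}\label{ce}
(d\beta)(x_0,\dots,x_j)=\sum_{i<l}(-1)^{i+l}\beta([x_i,x_l],x_0,\dots,\widehat{x_i},\dots,\widehat{x_l},\dots,x_j).
\end{equation}
For $x\in L$, the operator $d\iota_x+\iota_xd$ is the coadjoint action of $x$ on $C(L)$. It is nilpotent, and it vanishes if $x$ is central. Hence $\iota_z$ acts on $H^*(L)$ for $z\in Z(L)$.

\begin{lem}\label{basic}
Let $L$ be a nilpotent Lie algebra.
\begin{itemize}
\item[$(1)$] For a field extension $K/k$, we have $Z_0(L\otimes K)=Z_0(L)\otimes K$.
\item[$(2)$] If $L$ is $\Gamma$-graded, then $Z_0(L)$ is a graded subspace.
\item[$(3)$] We have $Z_0(L)\subseteq[L,L]$.
\end{itemize}
\end{lem}

\begin{proof}
The space $Z_0(L)$ is the kernel of the linear map $Z(L)\to\operatorname{End}H^*(L)$, $z\mapsto\iota_z$. This map commutes with field extensions and respects gradings, which proves (1) and (2).

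If $z\notin[L,L]$, choose $\zeta\in L^*$ vanishing on $[L,L]$ with $\zeta(z)=1$. Then $\zeta$ is closed, and $\iota_z[\zeta]=1\neq0$. This proves (3).
\end{proof}

\subsection{Euler classes and Jordan blocks}
Let $0\neq z\in Z(L)$, and put $B:=L/kz$. We identify $C(B)$ with the kernel of $\iota_z$ in $C(L)$. Choose $\zeta\in L^*$ with $\zeta(z)=1$. Then $\omega:=d\zeta$ is a closed $2$-form on $B$. Its class in $H^2(B)$ is independent of $\zeta$, and it is called the \emph{Euler class} of $z$. Multiplication by this class is a nilpotent operator $\Omega$ on $H^*(B)$.

\begin{dfn}
We denote by $J(L,z)$ the set of sizes of the Jordan blocks of $\Omega$.
\end{dfn}

\begin{lem}\label{jordan}
We have $\iota_z\neq0$ on $H^*(L)$ if and only if $1\in J(L,z)$.
\end{lem}

\begin{proof}
Since $C(L)=C(B)\oplus\zeta\wedge C(B)$, there is an exact sequence of complexes
\[
0\longrightarrow C(B)\longrightarrow C(L)\xrightarrow{\ \iota_z\ }C(B)[-1]\longrightarrow0 .
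\]
Its connecting map is $\Omega$, because $d(\zeta\wedge\beta)=\omega\wedge\beta$ for closed $\beta\in C(B)$. The operator $\iota_z$ on $H^*(L)$ is the composition
\[
H^*(L)\longrightarrow H^{*-1}(B)\longrightarrow H^{*-1}(L).
\]
The image of the first map is $\Ker\Omega$, and the kernel of the second is $\Img\Omega$. Thus $\iota_z=0$ if and only if $\Ker\Omega\subseteq\Img\Omega$. For a nilpotent operator, this inclusion means that no Jordan block has size one.
\end{proof}

We will need the two-step case for every central element, so we include a proof.

\begin{prop}\label{twostep}
If $L$ has step at most $2$, then $Z_0(L)=0$.
\end{prop}

\begin{proof}
Suppose that $0\neq z\in Z_0(L)$. By Lemma \ref{basic}.(3), we have $z\in[L,L]$. Since $[L,L]$ is central, $\omega(x,y)=-\zeta([x,y])$ vanishes for $x\in[L,L]$. Hence $\omega=\sum_i e_i\wedge f_i$, where $e_i,f_i\in L^*$ vanish on $[L,L]$. These are closed $1$-forms on $B$. Let $E_i$ and $F_i$ be the corresponding multiplication operators on $H:=H^*(B)$. They commute with $\Omega$ and anticommute with each other, so
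\[
\Omega=\frac12\sum_i(E_iF_i-F_iE_i).
\]
By Lemma \ref{jordan}, all Jordan blocks of $\Omega$ have size at least two. Therefore $H/\Omega^2H$ is a free module over $k[u]/(u^2)$, with $u$ acting as $\Omega$. Its rank $h$ is positive. The operators $E_i$ and $F_i$ induce endomorphisms of this module. Taking traces over $k[u]/(u^2)$ in the displayed identity gives $hu=0$. This is impossible in characteristic zero.
\end{proof}

\section{Transversal pairs}

In this section we embed the cohomology of certain subalgebras into $H^*(L)$, compatibly with contractions.

\begin{dfn}
A \textbf{transversal pair} in $L$ is a pair $(\fp,\fq)$ of subalgebras satisfying the following conditions, where $\fm:=\fp\cap\fq$.
\begin{itemize}
\item[$(1)$] $\fp+\fq=L$.
\item[$(2)$] There are Lie algebra homomorphisms $r_\fp:\fp\to\fm$ and $r_\fq:\fq\to\fm$ which restrict to the identity on $\fm$.
\end{itemize}
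We call $\fm$ the \textbf{core} of the pair.
\end{dfn}

Neither $\fp$ nor $\fq$ is required to be an ideal, and $\fm$ need not be a retract of $L$.

\begin{thm}\label{pair}
Let $(\fp,\fq)$ be a transversal pair with core $\fm$ in a nilpotent Lie algebra $L$, and put $a:=\dim L/\fp$. There is an injective linear map
\[
\Phi:H^*(\fm)\longrightarrow H^{*+a}(L)
\]
which commutes with $\iota_z$ for all $z\in Z(L)\cap\fm$. In particular, $Z_0(L)\cap\fm\subseteq Z_0(\fm)$.
\end{thm}

\begin{proof}
We construct $\Phi$ and a left inverse on the level of cochains.

\smallskip
{\sf Step 1.} Let $\fp^\perp\subseteq L^*$ be the annihilator of $\fp$, and let $\nu$ be a generator of the line $\Lambda^a\fp^\perp$. We claim that $d\nu=0$.

The kernel of the restriction $C(L)\to C(\fp)$ is the ideal generated by $\fp^\perp$, and this ideal is stable under $d$. Hence $d\nu=\eta\wedge\nu$ for some $\eta\in L^*$. For $x\in\fp$ we have $\iota_x\nu=0$, and so
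\[
(d\iota_x+\iota_xd)\nu=\eta(x)\nu .
\]
The operator on the left is nilpotent, so $\eta(x)=0$. Thus $\eta\in\fp^\perp$ and $\eta\wedge\nu=0$.

\smallskip
{\sf Step 2.} For $\alpha\in C(\fm)$, choose $\widetilde\alpha\in C(L)$ whose restriction to $\fp$ is $r_\fp^*\alpha$, and set
\[
\Phi(\alpha):=\widetilde\alpha\wedge\nu .
\]
This is independent of the choice of $\widetilde\alpha$, since $\fp^\perp\wedge\nu=0$. The form $d\widetilde\alpha$ restricts to $r_\fp^*d\alpha$, so Step 1 gives $d\Phi=\Phi d$.

Let $z\in Z(L)\cap\fm$. Since $r_\fp(z)=z$, the form $\iota_z\widetilde\alpha$ restricts to $r_\fp^*\iota_z\alpha$. As $\iota_z\nu=0$, we obtain $\iota_z\Phi=\Phi\iota_z$.

\smallskip
{\sf Step 3.} Let $\fa:=\Ker r_\fq$. It is an ideal of $\fq$, and $\fq=\fm\oplus\fa$ and $L=\fp\oplus\fa$ as vector spaces. By Engel's theorem, $\fa$ has a basis $y_1,\dots,y_a$ such that
\begin{equation}\label{engel}
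[\fq,y_l]\subseteq\langle y_1,\dots,y_{l-1}\rangle\qquad(1\leq l\leq a).
\end{equation}
Normalize $\nu$ so that $\nu(y_1,\dots,y_a)=1$. Define $\Psi:C^{j+a}(L)\to C^j(\fm)$ by
\[
\Psi(\beta)(m_1,\dots,m_j):=\beta(m_1,\dots,m_j,y_1,\dots,y_a),
\]
with $\Psi=0$ for $j<0$.

To see that $\Psi d=d\Psi$, expand $(d\beta)(m_0,\dots,m_j,y_1,\dots,y_a)$ by \eqref{ce}. Consider a term containing $[m_i,y_l]$, or $[y_l,y_{l'}]$ with $l<l'$. By \eqref{engel}, this bracket is a linear combination of $y_1,\dots,y_{l-1}$. All these vectors occur among the other arguments of $\beta$, so the term vanishes. The remaining terms contain the brackets $[m_i,m_{i'}]$, and their sum is $(d\Psi\beta)(m_0,\dots,m_j)$.

Finally, $\nu$ vanishes whenever one of its arguments lies in $\fp$. Hence
\[
(\Psi\Phi\alpha)(m_1,\dots,m_j)=\widetilde\alpha(m_1,\dots,m_j)\,\nu(y_1,\dots,y_a)=\alpha(m_1,\dots,m_j).
\]
Thus $\Psi\Phi={\rm id}$, and $\Phi$ is injective on cohomology. If $z\in Z_0(L)\cap\fm$, then $\Phi\iota_z=\iota_z\Phi=0$ on $H^*(\fm)$, so $z\in Z_0(\fm)$.
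\end{proof}

The first consequence is elementary, and it will serve as a base case in Section 5.

\begin{cor}\label{codimone}
If a nilpotent Lie algebra $L$ is the sum of two abelian subalgebras, then $Z_0(L)=0$. This applies when $L$ has an abelian ideal of codimension at most one.
\end{cor}

\begin{proof}
Write $L=\fa+\fb$ with $\fa$ and $\fb$ abelian. The subalgebras $\fp:=\fa+Z(L)$ and $\fq:=\fb+Z(L)$ are abelian, so they form a transversal pair. Its core $\fm$ is abelian and contains $Z(L)$. By Theorem \ref{pair} and Lemma \ref{basic}.(3), we have $Z_0(L)\subseteq Z_0(\fm)=0$.
\end{proof}

Recall that a \emph{complex structure} on a real Lie algebra $B$ is a decomposition $B\otimes\bC=B^{1,0}\oplus B^{0,1}$ into two complex conjugate subalgebras. It is called \emph{abelian} if these subalgebras are abelian. A $2$-form has \emph{type $(1,1)$} if its restrictions to both subalgebras vanish.

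\begin{cor}\label{complex}
Let $L$ be a real nilpotent Lie algebra.
\begin{itemize}
\item[$(1)$] If $L$ has an abelian complex structure, then $Z_0(L)=0$.
\item[$(2)$] Let $0\neq z\in Z(L)$. Suppose that $B=L/\bR z$ has a complex structure for which the Euler class of $z$ is represented by a real form of type $(1,1)$. Then $z\notin Z_0(L)$.
\end{itemize}
\end{cor}

\begin{proof}
(1) follows from Corollary \ref{codimone} and Lemma \ref{basic}.(1).

(2) By adding an element of $B^*$ to $\zeta$, we may assume that $\omega=d\zeta$ has type $(1,1)$. Let $\fp$ and $\fq$ be the inverse images of $B^{1,0}$ and $B^{0,1}$ in $L\otimes\bC$. Their sum is $L\otimes\bC$, and their intersection is $\bC z$. Since $\zeta([x,y])=-\omega(x,y)$ vanishes for $x,y\in\fp$ and for $x,y\in\fq$, the map $x\mapsto\zeta(x)z$ is a homomorphism on each of them. Thus $(\fp,\fq)$ is a transversal pair with core $\bC z$. We conclude by Theorem \ref{pair} and Lemma \ref{basic}.
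\end{proof}

\section{Localization to ray subalgebras}

Let $L=\bigoplus_{\gamma\in\Gamma}L_\gamma$ be a nilpotent Lie algebra graded by a free abelian group $\Gamma$ of finite rank. No positivity is assumed. A \emph{weight} of a graded vector space is a degree in which it is non-zero.

\begin{dfn}
Let $\Theta$ be a subspace of $\Gamma\otimes\bQ$, and set
\[
L(\Theta):=\bigoplus_{\gamma\in\Gamma\cap\Theta}L_\gamma .
\]
A linear form $\lambda:\Gamma\otimes\bQ\to\bQ$ is \textbf{$\Theta$-generic} if it vanishes on $\Theta$ and does not vanish on any weight of $L$ outside $\Theta$. For such a form, let $S_\lambda$ be the set of weights $\gamma$ of $L$ with $\lambda(\gamma)<0$. We denote by $N(\Theta)$ the number of distinct sets $S_\lambda$.
\end{dfn}

Generic forms exist because $L$ has finitely many weights, so $N(\Theta)\geq1$. This number counts the chambers cut out in the annihilator of $\Theta$ by the weights outside $\Theta$. The ray subalgebra $L(\theta)$ is $L(\bQ\theta)$.

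\begin{thm}\label{loc}
There is an injective linear map
\[
H^*(L(\Theta))^{\oplus N(\Theta)}\longrightarrow H^*(L)
\]
commuting with $\iota_z$ for all $z\in Z(L)\cap L(\Theta)$. In particular, for $z\in Z(L)\cap L_\theta$ we have
\[
\operatorname{rank}\bigl(\iota_z|H^*(L)\bigr)\ \geq\ N(\bQ\theta)\cdot\operatorname{rank}\bigl(\iota_z|H^*(L(\theta))\bigr),
\]
and hence $Z_0(L)\cap L_\theta\subseteq Z_0(L(\theta))$.
\end{thm}

\begin{proof}
For a $\Theta$-generic form $\lambda$, put
\[
\fp:=\bigoplus_{\lambda(\gamma)\geq0}L_\gamma,\qquad \fq:=\bigoplus_{\lambda(\gamma)\leq0}L_\gamma .
\]
These are subalgebras with sum $L$ and intersection $L(\Theta)$. The components with $\lambda(\gamma)>0$ form an ideal of $\fp$ complementary to $L(\Theta)$, and those with $\lambda(\gamma)<0$ form such an ideal of $\fq$. Hence $(\fp,\fq)$ is a transversal pair. Theorem \ref{pair} gives an injection
\[
\Phi_\lambda:H^*(L(\Theta))\longrightarrow H^*(L)
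\]
commuting with the contractions in question.

Choose one form $\lambda$ for each of the $N(\Theta)$ sets $S_\lambda$. It remains to show that the sum of the images of the $\Phi_\lambda$ is direct. Grade $C(L)$ by $\Gamma$, placing the dual of $L_\gamma$ in degree $\gamma$. The differential preserves this grading. In the definition of $\Phi_\lambda$, we may take for $\widetilde\alpha$ the pullback of $\alpha$ under the graded linear projection $L\to L(\Theta)$. The form $\nu$ is homogeneous of degree
\[
v_\lambda:=\sum_{\gamma\in S_\lambda}(\dim L_\gamma)\,\gamma .
\]
Thus the image of $\Phi_\lambda$ lies in the degrees belonging to $v_\lambda+\Theta$.

Suppose that $S_\lambda\neq S_\mu$. The form $\lambda$ is negative on $S_\lambda\setminus S_\mu$ and positive on $S_\mu\setminus S_\lambda$, and one of these sets is non-empty. Hence $\lambda(v_\lambda-v_\mu)<0$, so $v_\lambda-v_\mu\notin\Theta$. The cosets $v_\lambda+\Theta$ are therefore pairwise disjoint, and the sum is direct.
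\end{proof}

\begin{cor}\label{reduction}
Assume that $k$ is algebraically closed, and let $L$ be a nilpotent Lie algebra with $Z_0(L)\neq0$. Then $L$ contains a subalgebra $\fm$ of rank at most one with $Z_0(\fm)\neq0$.
\end{cor}

\begin{proof}
Choose a subalgebra $\fm$ of minimal dimension with $Z_0(\fm)\neq0$. Grade $\fm$ by the character group $\Gamma$ of a maximal torus of $\operatorname{Aut}(\fm)$. Since the torus acts faithfully, the weights of $\fm$ generate $\Gamma$. By Lemma \ref{basic}.(2), there is a non-zero homogeneous element $z\in Z_0(\fm)$, say of degree $\theta$. Theorem \ref{loc} gives $z\in Z_0(\fm(\theta))$, so $\fm(\theta)=\fm$ by minimality. Hence $\Gamma\otimes\bQ=\bQ\theta$.
\end{proof}

The inequality in Theorem \ref{loc} cannot be improved in general.

\begin{exa}\label{kostant}
Let $L$ be the nilradical of a Borel subalgebra of a complex simple Lie algebra, with its root grading. Let $z$ be a root vector for the highest root $\theta$. Then $L(\theta)=\bC z$, so Theorem \ref{loc} gives $\operatorname{rank}\iota_z\geq N(\bQ\theta)$.

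For a Weyl chamber $c$, let $e_c\in C(L)$ be the product of the duals of the root vectors for the positive roots which are negative on $c$. By Kostant's theorem \cite{kos}, the classes of the $e_c$ form a basis of $H^*(L)$, and each $e_c$ spans its weight space in $C(L)$. Hence $\iota_z[e_c]\neq0$ if and only if $\iota_ze_c=\pm e_{c'}$ for a chamber $c'$. This happens precisely when $\theta$ is negative on $c$ and the hyperplane $\theta=0$ is a wall of $c$. Such chambers correspond bijectively to the chambers of the arrangement induced on this hyperplane, and different $c$ give different $c'$. Thus
\[
\operatorname{rank}\iota_z=N(\bQ\theta).
\]
For the strictly upper triangular $n\times n$ matrices, this rank is $(n-1)!$.
\end{exa}

\section{Kac--Moody subquotients and algebras of maximal rank}

We now prove Theorem \ref{intro2}. The preceding results combine into the following criterion.

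\begin{prop}\label{criterion}
Let $L$ be a $\Gamma$-graded nilpotent Lie algebra. Suppose that each weight $\theta$ of $Z(L)\cap[L,L]$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] $L_\theta\cap[L(\theta),L(\theta)]=0$.
\item[(b)] $L(\theta)$ has step at most $2$.
\item[(c)] $L(\theta)$ is the sum of two abelian subalgebras.
\end{itemize}
Then $Z_0(L)=0$.
\end{prop}

\begin{proof}
Otherwise, Lemma \ref{basic} gives a non-zero homogeneous element $z\in Z_0(L)$ whose degree $\theta$ is a weight of $Z(L)\cap[L,L]$. By Theorem \ref{loc}, we have $z\in Z_0(L(\theta))$. This contradicts Lemma \ref{basic}.(3) in case (a), Proposition \ref{twostep} in case (b), and Corollary \ref{codimone} in case (c).
\end{proof}

\begin{cor}\label{derived}
Let $L$ be a $\Gamma$-graded nilpotent Lie algebra such that $[L,L]$ has step at most $2$. Suppose that, for every weight $\theta$ of $Z(L)\cap[L,L]$, no weight of $L/[L,L]$ belongs to $\bQ\theta$. Then $Z_0(L)=0$.
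\end{cor}

\begin{proof}
For such $\theta$ we have $L(\theta)\subseteq[L,L]$, so condition (b) holds.
\end{proof}

The hypothesis on $[L,L]$ is satisfied by all metabelian algebras and by all algebras of step at most $5$.

\subsection{Kac--Moody subquotients}
Let $\fg$ be a complex Kac--Moody algebra, and let $\fn_+=\bigoplus_{\alpha>0}\fg_\alpha$ be its positive part, graded by the root lattice. A \emph{root-graded subquotient} of $\fn_+$ is a quotient $\fa/\fb$, where $\fa$ is a graded subalgebra of $\fn_+$ and $\fb$ is a graded ideal of $\fa$. If it is finite-dimensional, then it is nilpotent, since it is positively graded by height.

We use two standard facts.
\begin{itemize}
\item[(K1)] If $\alpha$ is a positive real root, then $\dim\fg_\alpha=1$, and no other positive root is a multiple of $\alpha$ \cite[Proposition 5.1]{kac}. In finite type all roots are real.
\item[(K2)] In affine type, the positive imaginary roots are the roots $n\delta$ with $n\geq1$, for a single root $\delta$, and $\bigoplus_{n\geq1}\fg_{n\delta}$ is abelian \cite[Theorem 5.6 and Proposition 8.4]{kac}.
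\end{itemize}

\begin{thm}\label{km}
Let $L$ be a finite-dimensional root-graded subquotient of $\fn_+$. Assume that $\fg$ is of finite or affine type, or that each weight of $Z(L)$ is a real root or is indivisible in the root lattice. Then $Z_0(L)=0$.
\end{thm}

\begin{proof}
Let $\theta$ be a weight of $Z(L)$. If $\theta$ is real, then $L(\theta)$ is one-dimensional by (K1). If $\fg$ is affine and $\theta$ is imaginary, then $L(\theta)$ is abelian by (K2). If $\theta$ is indivisible, then $L(\theta)=\bigoplus_{n\geq1}L_{n\theta}$, and its derived algebra is contained in $\bigoplus_{n\geq2}L_{n\theta}$. In all cases, condition (a) of Proposition \ref{criterion} holds.
\end{proof}

\subsection{Algebras of maximal rank}

\begin{dfn}
A nilpotent Lie algebra $L$ has \textbf{maximal rank} if it has a $\bZ^\ell$-grading and generators $x_1,\dots,x_\ell$ whose degrees are the standard basis vectors $\varepsilon_1,\dots,\varepsilon_\ell$.
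\end{dfn}

Over an algebraically closed field, this means that the rank of $L$ equals $\dim L/[L,L]$; see \cite{san}. All weights of such an algebra have non-negative coordinates. We write $|\gamma|$ for the sum of the coordinates of $\gamma$, so that $L_\gamma$ is spanned by brackets of length $|\gamma|$ in the generators.

\begin{thm}\label{maxrank}
Let $L$ be a nilpotent Lie algebra of maximal rank. If $L$ has step at most $8$, or if $[L,L]$ has step at most $2$, then $Z_0(L)=0$.
\end{thm}

\begin{proof}
We verify one of the conditions of Proposition \ref{criterion} for each weight $\theta$ of $L$. Write $\theta$ as a positive multiple of an indivisible vector $\delta$. Then $L(\theta)=\bigoplus_{n\geq1}L_{n\delta}$.

If $|\delta|=1$, then $\delta=\varepsilon_i$ for some $i$, and $L(\theta)=kx_i$ is abelian. If $|\delta|\geq2$, then $L(\theta)\subseteq[L,L]$. This proves the theorem when $[L,L]$ has step at most $2$.

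Assume now that $L$ has step at most $8$. If $|\delta|\geq3$, then $L_{n\delta}=0$ for $n\geq3$, so $L(\theta)$ has step at most $2$. If $|\delta|=2$, then $\delta=\varepsilon_i+\varepsilon_j$ with $i\neq j$, and
\[
L(\theta)=L_\delta\oplus L_{2\delta}\oplus L_{3\delta}\oplus L_{4\delta}.
\]
By Witt's formula, the components of bidegree $(1,1)$ and $(2,2)$ of the free Lie algebra on two generators have dimensions
\[
\frac12\binom21=1\qquad\text{and}\qquad\frac14\left(\binom42-\binom21\right)=1 .
\]
Hence $L_\delta$ and $L_{2\delta}$ have dimension at most one. In particular $[L_{2\delta},L_{2\delta}]=0$. All other brackets among $L_{2\delta}$, $L_{3\delta}$ and $L_{4\delta}$ have degree $n\delta$ with $n\geq5$, and so they vanish. Therefore $L_{2\delta}\oplus L_{3\delta}\oplus L_{4\delta}$ is an abelian ideal of codimension at most one in $L(\theta)$, and condition (c) holds.
\end{proof}

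\section{Central products}

In this last section the algebras carry no grading.

\begin{dfn}
Let $L_i$ be nilpotent Lie algebras, and let $0\neq z_i\in Z(L_i)$ for $i=1,2$. The \textbf{central product} along $z_1$ and $z_2$ is
\[
L_1\circ L_2:=(L_1\times L_2)/k(z_1,-z_2).
\]
We denote by $z$ the common image of $z_1$ and $z_2$.
\end{dfn}

\begin{prop}\label{product}
The element $z$ acts non-trivially on $H^*(L_1\circ L_2)$ if and only if
\[
J(L_1,z_1)\cap J(L_2,z_2)\neq\emptyset .
\]
\end{prop}

\begin{proof}
Let $B_i$, $\zeta_i$ and $\Omega_i$ be associated with $(L_i,z_i)$ as in Section 2.2. The quotient of $L_1\circ L_2$ by $kz$ is $B_1\times B_2$. The form $\zeta_1+\zeta_2$ descends to $L_1\circ L_2$ and takes the value $1$ on $z$. By the K\"unneth formula, the Euler class of $z$ acts on $H^*(B_1)\otimes H^*(B_2)$ as $\Omega_1\otimes1+1\otimes\Omega_2$.

By the Clebsch--Gordan formula, a block of $\Omega_1$ of size $a$ and a block of $\Omega_2$ of size $b$ contribute blocks of sizes
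\[
|a-b|+1,\ |a-b|+3,\ \dots,\ a+b-1 .
\]
Size one occurs exactly when $a=b$. The result follows from Lemma \ref{jordan}.
\end{proof}

Let $\fh_m$ be the Heisenberg algebra of dimension $2m+1$, and let $z_m$ span its center.

\begin{thm}\label{stable}
Let $L$ be a nilpotent Lie algebra of dimension $n$, and let $0\neq z\in Z(L)$. Then $z$ acts non-trivially on $H^*(L\circ L)$, and also on $H^*(L\circ\fh_m)$ for every $m\geq\lfloor(n-1)/2\rfloor$.
\end{thm}

\begin{proof}
The set $J(L,z)$ is non-empty, so the first assertion follows from Proposition \ref{product}.

The cohomology of $\fh_m/kz_m$ is the $m$-fold tensor power of $\Lambda k^2$. The Euler class acts as the sum of operators on the factors, each having blocks of sizes $2,1,1$. Choosing a block of size $2$ in exactly $j$ factors produces a block of size $j+1$. Hence
\[
\{1,\dots,m+1\}\subseteq J(\fh_m,z_m).
\]
On the other hand, $L/kz$ has dimension $n-1$, so $\Omega^j=0$ for $2j>n-1$. Thus every element of $J(L,z)$ is at most $\lfloor(n-1)/2\rfloor+1\leq m+1$. The second assertion now follows from Proposition \ref{product}.
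\end{proof}

\begin{rem}
Theorem \ref{stable} gives no information about $L$ itself, because the common block size in Proposition \ref{product} need not be one. By Corollary \ref{reduction} and Lemma \ref{basic}.(1), the full conjecture would follow from the strong form for algebras of rank zero and one over algebraically closed fields. We have not been able to prove this remaining case.
\end{rem}

\end{document}
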